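# Dynamic oligopoly games with fixed-effects market heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can competition effects in a dynamic oligopoly game be identified from a fixed number of periods when markets differ in unrestricted ways? I answer this question for Markov perfect games of incomplete information in which the endogenous state is last period's action profile. With a finite state space and logit shocks, the answer is no. For almost every value of the competition effects, continuously distributed fixed effects prevent point identification at every panel length. With continuous transitory profit shifters, the answer is yes. If the shifters can offset sunk costs and equilibrium play is smooth in them, an explicit number of periods delivers the same identified set as an infinite panel. The shifters are bounded, and each market has its own fixed effects, its own equilibrium, and its own unknown distribution of private shocks. Sunk costs are point identified, and so are competition effects given the discount factors. Twelve periods suffice in a stable entry duopoly. Under further smoothness, the parameters can be estimated at a rate arbitrarily close to the parametric one.

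## 1 Introduction

Decisions to enter a market, open a store, or reposition a product involve sunk costs, so firms make them with their rivals' future behavior in mind. Dynamic games in the tradition of Ericson and Pakes (1995) are the standard tool for studying these decisions. The methods of Aguirregabiria and Mira (2007), Bajari, Benkard and Levin (2007), Pakes, Ostrovsky and Berry (2007), and Pesendorfer and Schmidt-Dengler (2008) estimate such games from panels of local markets. Two sets of parameters drive most policy conclusions: *sunk costs* and *competition effects*.

Unobserved market heterogeneity confounds both. A profitable market keeps its incumbents, which looks like a sunk cost. It also attracts several firms, which looks like weak competition. The usual remedy is a *Random Effects* model with a few market types (Kasahara and Shimotsu, 2009; Arcidiacono and Miller, 2011; Luo, Xiao and Xiao, 2022). A *Fixed Effects (FE)* model instead leaves the distribution of heterogeneity, and its relation to the initial state, unrestricted.

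For a single agent, FE methods compare choice histories in which the incidental parameters cancel (Chamberlain, 1985; Honoré and Kyriazidou, 2000). Aguirregabiria, Gu and Luo (2021) show that such comparisons can also cancel continuation values. Games raise two further obstacles. First, a firm responds to its rivals' choice probabilities, which are unobserved and depend nonlinearly on all the fixed effects. Second, a rival's action affects both current profit and the continuation value, so a comparison that cancels one also cancels the other. To my knowledge, it has remained open whether competition effects are point identified in FE games with forward-looking, privately informed firms.

This paper gives a positive and a negative answer. Theorem 1 shows that, with continuous transitory profit shifters, a fixed number of periods is as informative about the structural parameters as an infinite panel. No parametric assumption on the shocks is needed. The proof uses the envelope theorem to turn the Bellman equation into a linear system whose coefficients are line integrals of choice probabilities. A determinant eliminates the incidental parameters, and suitable choice histories reveal the mean square of this determinant. The required rank condition is proved rather than assumed.

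Theorem 2 shows that the continuous shifters cannot be dropped. In finite-state logit games, equilibrium choice probabilities generically satisfy no polynomial equation as the fixed effects vary. Hence neither conditional likelihood nor functional differencing (Bonhomme, 2012) gives an informative restriction, and point identification fails at every panel length. Both theorems hold for any number of firms and actions.

The closest work on games is Honoré and de Paula (2021), who study FE versions of complete-information entry games, and a working paper by Aguirregabiria, Gu and Mira, who bring FE methods to dynamic games. I am not aware of a result in either that answers the question above. Berry and Compiani (2023) use instruments to obtain identified sets under serially correlated unobservables. Hu and Shum (2012) allow a scalar continuous unobservable under injectivity conditions. Bunting (2022) identifies continuous heterogeneity in single-agent logit models by analytic continuation, a device that I use in Theorem 2(A). Liu and Lin (2026) give rank conditions for dynamic games with a known shock distribution and at most finitely many market types.

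Several other ingredients have precedents. Aguirregabiria (2022) identifies price effects in a FE demand model by excluding a transitory price component from continuation values, and I use the same exclusion. Without fixed effects, Lewbel and Tang (2015) use player-specific shifters to dispense with the shock distribution in static games, and Komarova, Sanches, Silva Junior and Srisuma (2018) identify switching costs without the discount factor. Shi, Shum and Song (2018) use cycles of the surplus gradient in static panels. Browning and Carro (2014) read history probabilities as moments of heterogeneous transition probabilities. The last step of the negative result is a convexity argument of the kind in Chamberlain (2010).

Section 2 sets out the game. Section 3 contains the identification results, Section 4 deals with estimation, and Section 5 concludes.

## 2 Model

### 2.1 Basics

There are many independent markets, and I omit the market index. Each has $N\ge2$ firms. In period $t$, the firms simultaneously choose actions $y_{it}\in\{0,1,\dots,J\}$, where $0$ means inactivity. The endogenous state is the previous profile, $x_t=y_{t-1}$. Firms and the researcher also observe a persistent state $z_t$ in a finite set $\mathcal Z$, such as market size, and a vector $e_t\in\mathbb R^{NJ}$ of transitory profit shifters.

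From the viewpoint of firm $i$, I write a profile as $(k,r)$, with $k$ its own action and $r$ its rivals' actions. Let $\mathcal R$ be the set of rival profiles $r\ne0$. It has $R=(J+1)^{N-1}-1$ elements.

### 2.2 Profits

Firm $i$ has discount factor $\delta_i\in[0,1)$ and per-period profit

$$
\alpha_i(y_{it},z_t)+\gamma_i(y_t,z_t)+\kappa_i(x_{it},y_{it})+e_{it}(y_{it})+\varepsilon_{it}(y_{it}),\tag{1}
$$

with $e_{it}(0)=\varepsilon_{it}(0)=0$.

**(i) Fixed effects.** The function $\alpha_i$ varies freely across markets. It need not have finite moments.

**(ii) Competition effects.** The function $\gamma_i$ is unrestricted except that it vanishes when $k=0$ or $r=0$. The first restriction says that rivals do not affect an inactive firm's current profit. The second is a normalization.

**(iii) Sunk costs.** I normalize $\kappa_i(0,\cdot)=\kappa_i(\cdot,0)=0$. This loses no generality, since $\alpha_i$ absorbs terms in the current action alone and, after discounting, terms in the lagged action alone. With $J=1$, the number $\kappa_i=\kappa_i(1,1)$ is the entry cost net of scrap value.

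**(iv) Private shocks.** The vector $\varepsilon_{it}\in\mathbb R^J$ is known only to firm $i$. Its distribution $F_i$ varies freely across markets and is unknown to the researcher.

The structural parameter $\theta=(\kappa,\gamma,\delta)$ is common to all markets. Let $\kappa(x)\in\mathbb R^{NJ}$ have entries $\kappa_i(x_i,k)$, $k\ge1$. Profits depend on $(x,e)$ only through the *net shifter* $s=e+\kappa(x)$.

### 2.3 Stochastic process for the exogenous variables

A market's *type* consists of $\alpha$, $F$, and the equilibrium that it plays. The joint distribution of the type and the initial condition $(y_0,z_0)$ is unrestricted.

**ASSUMPTION 1.** *(A) Given the type, the shocks $\varepsilon_{it}$ are independent over firms and time, and independent of the initial condition and the process $(z_t,e_t)$. Each $F_i$ has a finite mean and a positive density on $\mathbb R^J$. (B) Given the type and the history up to $t$, the state $z_{t+1}$ has probabilities $\Pi(z_t,\cdot)>0$, and $e_{t+1}$ is then drawn from $G(\cdot|z_{t+1})$. Both $\Pi$ and $G$ are common across markets, and $G$ is concentrated on a bounded set $\mathcal E$.* ∎

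Let $\mathcal S=\bigcup_x(\mathcal E+\kappa(x))$ and $\mathcal C=\bigcap_x(\mathcal E+\kappa(x))$.

**ASSUMPTION 2.** *(A) The set $\mathcal E$ is open and convex, and each $G(\cdot|z)$ has a positive density on it. (B) The set $\mathcal C$ is nonempty.* ∎

**EXAMPLE. Entry duopoly.** Let $N=2$, $J=1$ and $|\mathcal Z|=1$. If $\mathcal E$ is a rectangle, Assumption 2(B) says that the range of $e_i$ is longer than $|\kappa_i|$. Some such condition is needed when $F_i$ is unknown. For a myopic monopolist, a gap between the net shifters of entrants and incumbents could be widened, and $F_i$ stretched across it, without changing behavior. ∎

### 2.4 Firms' decision problem

Each market plays a stationary Markov perfect equilibrium (MPE), described by conditional choice probabilities (CCPs) $P_i$. I write $P=\prod_iP_i$ for the probability of a profile and $P_{-i}=\prod_{j\neq i}P_j$.

**ASSUMPTION 3.** *(A) The CCPs depend on $(x,z,e)$ only through $(z,s)$. (B) Each $P(y|z,\cdot)$ is continuously differentiable on $\mathcal S$. Its total variation along line segments in $\mathcal S$ is bounded by a constant $\bar L$ that does not depend on the market.* ∎

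Part (A) says that play depends only on payoff-relevant variables, in the spirit of Maskin and Tirole (2001). Part (B) excludes jumps between equilibria within a market. Different markets may play different equilibria, stable or not, and $\bar L$ need not be known.

For a function $f(k,r,z)$, define, for $k\ge1$ and $r\in\mathcal R$,

$$
\begin{aligned}
(D_0f)(r,z)&=f(0,r,z)-f(0,0,z),\\
(D_1f)(k,r,z)&=f(k,r,z)-f(k,0,z)-f(0,r,z)+f(0,0,z).
\end{aligned}
$$

Let $W_i(y,z)$ be firm $i$'s expected value next period. By Assumption 1(B), it does not depend on the current $e$. The total payoff $u_i=\alpha_i+\gamma_i+\delta_iW_i$ decomposes as

$$
u_i(k,r,z)=u_i(0,0,z)+a_i(k,z)+c_i(r,z)+b_i(k,r,z),\tag{2}
$$

where $c_i=D_0u_i$, $b_i=D_1u_i$, and each of the last three terms is zero when one of its arguments $k,r$ is zero. All of $a_i,b_i,c_i$ vary across markets.

Let $H_i(v)=\mathbb E\max\{0,v_1+\varepsilon_i(1),\dots,v_J+\varepsilon_i(J)\}$, with the expectation taken under $F_i$. This function is strictly convex and continuously differentiable, and its gradient is the vector of choice probabilities. Therefore

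$$
P_i(k|z,s)=\partial_kH_i(v_i(z,s)),\qquad
v_{ik}(z,s)=s_{ik}+a_i(k,z)+\sum_{r\in\mathcal R}b_i(k,r,z)P_{-i}(r|z,s).\tag{3}
$$

All CCPs are positive. Before it sees its shock, the firm's value is

$$
u_i(0,0,z)+\sum_{r\in\mathcal R}c_i(r,z)P_{-i}(r|z,s)+H_i(v_i(z,s)).\tag{4}
$$

For a function $f(z,s)$, let $(\mathsf Ef)(x,z)=\sum_{z'}\Pi(z,z')\int f(z',e+\kappa(x))\,G(de|z')$. Put $S_i=\mathsf E[H_i(v_i)]$, and define the matrix $Q_i$ by $Q_ic=\mathsf E[\sum_rc(r,\cdot)P_{-i}(r|\cdot)]$. Then $W_i$ equals $S_i+Q_ic_i$ plus a function of $z$. Applying $D_0$ and $D_1$ to $u_i$ gives

$$
c_i=\delta_iD_0(S_i+Q_ic_i),\qquad b_i=\gamma_i+\delta_iD_1(S_i+Q_ic_i).\tag{5}
$$

For a candidate discount factor $\delta\in[0,1)$, define

$$
c_i(\delta)=\delta(I-\delta D_0Q_i)^{-1}D_0S_i,\qquad
\Gamma_i(\delta)=b_i-\delta D_1\big(S_i+Q_ic_i(\delta)\big).\tag{6}
$$

**LEMMA 1.** *Let $(a,b,P)$ satisfy (3).*

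*(A) For each $z$, the map $s\mapsto P(\cdot|z,s)$ is one-to-one.*

*(B) $\det(I-\delta D_0Q_i)>0$ for all $\delta\in[0,1)$.*

*(C) There are fixed effects for which $P$ is an MPE under $(\kappa,\gamma,\delta)$, with components $(a,b)$ in (2), if and only if $\Gamma_i(\delta_i)=\gamma_i$ for every $i$.*

*Proof.* (A) The gradient of $H_i$ is one-to-one (Hotz and Miller, 1993). So $P$ determines every $v_i$, and then (3) determines $s$.

(B) Suppose $c=\delta D_0Q_ic$, and set $c(0,z)=0$. Let $o$ be the maximum of $c(r,z)-c(r',z)$ over $r,r',z$. Each such difference is $\delta$ times an average over $z'$ of a difference between two averages of $c(\cdot,z')$. Thus $o\le\delta o$, and $c=0$. The determinant never vanishes and equals one at $\delta=0$.

(C) Necessity is (5). For sufficiency, set $u_i=a_i+c_i(\delta_i)+b_i$ and $W_i=S_i+Q_ic_i(\delta_i)$. Both $D_0$ and $D_1$ annihilate $u_i-\gamma_i-\delta_iW_i$, so this function depends only on $(k,z)$. Call it $\alpha_i$. The bounded function (4) then solves firm $i$'s Bellman equation against $P_{-i}$, and by (3) the best response is $P_i$. ∎

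## 3 Identification

The researcher knows the population distribution of $(y_0,z_0)$ and $(y_t,z_t,e_t)_{t=1}^T$. This reveals $\Pi$ and $G$. The identified set consists of the values of $\theta$ that generate this distribution for some distribution of types satisfying the maintained assumptions. Sections 3.1 to 3.3 maintain Assumptions 1 to 3.

Given the initial condition and the exogenous path, the probability of a choice history is

$$
\mathbb E\Big[\prod_{t=1}^TP\big(y_t\,\big|\,z_t,\,e_t+\kappa(y_{t-1})\big)\ \Big|\ y_0,z_0\Big],\tag{7}
$$

where the expectation is over types. It is continuous in the shifters, so it is identified at every point of $\mathcal E^T$. The distribution of types in (7) is the same for every exogenous path. I can therefore combine histories with different paths and average over initial conditions. Fix a reference state $z^\circ$.

### 3.1 Sunk costs

Hold $z_t=z^\circ$, write $p(y|x,e)=P(y|z^\circ,e+\kappa(x))$, and fix $e^\circ\in\mathcal E$. For profiles $x,y$ and shifters $e,e'$, consider two four-period histories that start from the profile $0$:

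$$
\begin{aligned}
\mathsf A&:\ \text{outcomes }(y,0,x,0)\text{ at shifters }(e,e^\circ,e^\circ,e'),\\
\mathsf B&:\ \text{outcomes }(0,x,y,0)\text{ at shifters }(e,e^\circ,e',e^\circ).
\end{aligned}
$$

Within a market, their probabilities differ by

$$
\Delta_y=p(0|y,e^\circ)\,p(x|0,e^\circ)\,\big[p(y|0,e)p(0|x,e')-p(0|0,e)p(y|x,e')\big].
$$

Both histories end at $0$, so they can be concatenated. Precede each concatenation by one period with outcome $0$ at shifter $e^\circ$, and let $\mathbb P$ denote the resulting probability (7), averaged over initial conditions. Nine periods identify

$$
\Psi_x(e,e')=\sum_y\big[\mathbb P(\mathsf{AA})-2\mathbb P(\mathsf{AB})+\mathbb P(\mathsf{BB})\big]
=\sum_y\mathbb E\big[p(0|y_0,e^\circ)\Delta_y^2\big].\tag{8}
$$

**PROPOSITION 1.** *$\Psi_x(e,e')=0$ if and only if $e-e'=\kappa(x)$. Hence $\kappa$ is point identified when $T\ge9$.*

*Proof.* Expression (8) is zero if and only if $p(\cdot|0,e)$ and $p(\cdot|x,e')$ are almost surely proportional, and therefore equal. By Lemma 1(A), this means $e=e'+\kappa(x)$. Assumption 2(B) guarantees that such a pair exists. ∎

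### 3.2 Histories that restart the game

Fix $s^\circ\in\mathcal C$. In any state $x$, the shifter $s^\circ-\kappa(x)$ is feasible and makes current play independent of the past. Define the market-specific weight

$$
w=\prod_{i=1}^N\prod_{k=0}^JP_i(k|z^\circ,s^\circ)>0.
$$

A *polynomial of degree $d$* in the CCPs is a finite sum of integrals of products $\prod_{l=1}^{d'}P(y^l|z^l,s^l)$, with $d'\le d$. The integrals are over $(s^1,\dots,s^{d'})$, against finite signed measures that do not depend on the market. A *functional of degree $d$* is a pointwise limit of such polynomials that are uniformly bounded, for each $\bar L$, on the CCP functions satisfying Assumption 3. A product of functionals of degrees $d_1$ and $d_2$ has degree $d_1+d_2$.

**PROPOSITION 2.** *If $\phi$ is a functional of degree $d$ and $T\ge\max\{9,(J+2)d\}$, then $\mathbb E[w^d\phi(P)]$ is identified.*

*Proof.* Given $(y,z,s)$, choose $x$ with $s-\kappa(x)\in\mathcal E$. Let $x^{(l)}$ be the profile obtained by adding $l$ to every component of $x$, modulo $J+1$. Consider the block of outcomes

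$$
x^{(1)},\ x^{(2)},\ \dots,\ x^{(J+1)}=x,\ y.
$$

In the first $J+1$ periods, take $z_t=z^\circ$ and $e_t=s^\circ-\kappa(y_{t-1})$. In the last, take $z_t=z$ and $e_t=s-\kappa(x)$. During the first $J+1$ periods, each firm takes each action exactly once. So the block has probability $wP(y|z,s)$, whatever state precedes it. Summing over $y$ gives $w$.

Concatenating $d$ blocks identifies the expectation of $w^d$ times any product of at most $d$ CCPs. Fubini's theorem and bounded convergence complete the proof. ∎

### 3.3 Competition effects and discount factors

Fix a firm $i$, and drop its index from $b,c,S,Q,\gamma,\delta$ and $\Gamma$. The difficulty in (6) is that $S$ involves the unknown function $H_i$. For a polygonal path $C$ in $\mathcal S$, define

$$
A_z(C)=\int_C\sum_{k\ge1}P_i(k|z,s)\,ds_{ik},\qquad
B_z(C)=\Big(\int_CP_i(k|z,s)\,dP_{-i}(r|z,s)\Big)_{k\ge1,\,r\in\mathcal R}.
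$$

The scalar $A_z(C)$ has degree one. The entries of $B_z(C)$ have degree two, because their Riemann–Stieltjes sums are quadratic polynomials, bounded by $(J+1)\bar L$ on each segment.

If $C$ runs from $s$ to $s'$, the chain rule and (3) give

$$
H_i(v_i(z,s'))-H_i(v_i(z,s))=A_z(C)+B_z(C)'b(z).\tag{9}
$$

The right side involves $a_i$ and $F_i$ only through the CCPs. On a closed path, the left side is zero.

**LEMMA 2.** *In every market, for every $z$ and every open ball in $\mathcal C$, the vectors $B_z(C)$ span $\mathbb R^{JR}$ as $C$ ranges over the boundaries of triangles in the ball with rational vertices.*

*Proof.* Let $\lambda$ be orthogonal to all these vectors, and put $h_k=\sum_{r\in\mathcal R}\lambda(k,r)P_{-i}(r)$. By continuity, $\sum_kP_i(k)\,dh_k$ integrates to zero around every triangle in the ball. Stokes' formula $\oint f\,dh=\iint df\wedge dh$, valid for $C^1$ functions, gives

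$$
\sum_{k\ge1}dP_i(k)\wedge dh_k=0.
$$

The map from $s$ to the $NJ$ probabilities $p_{jl}=P_j(l|z,s)$, $l\ge1$, is $C^1$ and one-to-one. By the constant rank theorem, its Jacobian is nonsingular on some open subset of the ball. There the $p_{jl}$ are local coordinates, and each $h_k$ is a polynomial in the coordinates with $j\ne i$. The forms $dp_{ik}\wedge dp_{jl}$, $j\neq i$, are linearly independent, so all partial derivatives of $h_k$ vanish on an open set.

The polynomial $h_k$ is thus constant. It equals $0$ at the pure profile $r=0$ and $\lambda(k,r)$ at the pure profile $r$. Hence $\lambda=0$. ∎

Let $\tau$ be a list of $JR$ triangles in $\mathcal C$ for each $z$. Stacking (9) over the list gives a square system

$$
\mathbf B_\tau b+\mathbf A_\tau=0.\tag{10}
$$

By Lemma 2, every market has a rational list with $\det\mathbf B_\tau\ne0$.

Next apply (9) to the segment from $s^\circ$ to $s=e+\kappa(x)$, which lies in the convex set $\mathcal E+\kappa(x)$. Define $\bar A=\mathsf E[A_z([s^\circ,s])]$, and define the matrix $\bar B$ by $\bar Bb=\mathsf E[B_z([s^\circ,s])'b(z)]$. Then

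$$
S=\bar A+\bar Bb+(\text{a function of }z).\tag{11}
$$

The operators $D_0$ and $D_1$ remove the last term. Equations (6), (10) and (11) therefore express $\Gamma(\delta)$ in terms of the market's CCPs alone. I write it as $\Gamma(\delta;P)$.

For a component $j=(k,r,z)$ of $\gamma$ and candidate values $(\delta',\gamma'_j)$, define

$$
\Phi_{\tau j}(\delta',\gamma'_j)=\det
\begin{pmatrix}
\mathbf B_\tau&0&\mathbf A_\tau\\
-\delta'D_0\bar B&I-\delta'D_0Q&-\delta'D_0\bar A\\
(I-\delta'D_1\bar B)_j&-\delta'(D_1Q)_j&-\delta'(D_1\bar A)_j-\gamma'_j
\end{pmatrix},\tag{12}
$$

where the subscript $j$ selects a row. The first $JR|\mathcal Z|$ columns have degree two, and the remaining $R|\mathcal Z|+1$ columns have degree one. So $\Phi_{\tau j}$ has degree

$$
d^*=(2J+1)R|\mathcal Z|+1.
$$

Add to the last column the other columns multiplied by $(b,c(\delta'))$. By (6), (10) and (11), that column becomes $(0,0,\Gamma(\delta';P)_j-\gamma'_j)$. Consequently,

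$$
\Phi_{\tau j}(\delta',\gamma'_j)=\Xi_\tau(\delta')\,\big[\Gamma(\delta';P)_j-\gamma'_j\big],\qquad
\Xi_\tau(\delta')=\det\mathbf B_\tau\,\det(I-\delta'D_0Q).\tag{13}
$$

**THEOREM 1.** *Let Assumptions 1 to 3 hold, and let $T^*=2(J+2)d^*$. For every $T\ge T^*$, including $T=\infty$, the identified set is*

$$
\Theta^*=\big\{(\kappa,\gamma',\delta'):\ \Gamma_i(\delta'_i;P)=\gamma'_i\text{ almost surely, for every }i\big\}.
$$

*It is characterized by Proposition 1 and the moment equations*

$$
\mathbb E\big[w^{2d^*}\Phi_{\tau j}(\delta_i',\gamma'_{ij})^2\big]=0\qquad\text{for all }i,\ j,\ \tau.\tag{14}
$$

*If the discount factors are known, $(\kappa,\gamma)$ is point identified. For each firm,*

$$
\gamma_j=\frac{\mathbb E\big[w^{2d^*}\,\Xi_\tau(\delta)\,\Phi_{\tau j}(\delta,0)\big]}{\mathbb E\big[w^{2d^*}\,\Xi_\tau(\delta)^2\big]}\tag{15}
$$

*whenever the denominator is positive, which it is for some $\tau$.*

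*Proof.* Take an observationally equivalent structure with parameter $(\kappa',\gamma',\delta')$. Proposition 1 gives $\kappa'=\kappa$, so (12) is the same functional in both structures. By Lemma 1(C) and (13), it vanishes in almost every market of the alternative structure. By Proposition 2, (14) then holds in the true population.

Now suppose that (14) holds. There are countably many rational lists and $w>0$. So, in almost every market, $\Phi_{\tau j}=0$ for all of these lists. Lemmas 1(B) and 2 give $\Xi_\tau\neq0$ for one of them. By (13), the candidate belongs to $\Theta^*$.

Conversely, take a point of $\Theta^*$ and keep $(F,a,b,P)$ in each market. Lemma 1(C) supplies fixed effects under which $P$ is an MPE at the new parameter. The distribution of the entire infinite panel is unchanged.

Finally, (15) follows from (13) and $\Gamma(\delta;P)=\gamma$. If the denominator were zero for every rational list, Lemma 2 would fail in almost every market. ∎

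**EXAMPLE. Entry duopoly (continued).** Here $d^*=4$ and $T^*=24$. Let $P_i$ be the probability that firm $i$ is active, and let $q=\mathsf E[P_2]$. For firm 1,

$$
b_1=-\frac{\oint P_1\,ds_1}{\oint P_1\,dP_2},\qquad
\Gamma_1(\delta)=b_1-\delta D_1S_1-\delta^2\,\frac{(D_1q)(D_0S_1)}{1-\delta D_0q}.\tag{16}
$$

The denominator $\oint P_1\,dP_2$ is the signed area enclosed by the image of the triangle in the space of CCPs. ∎

The next result shortens the panel. It also shows that heterogeneity across markets can identify the discount factors.

**COROLLARY.** *Consider the entry duopoly under Assumptions 1 to 3.*

*(A) Suppose that $\delta$ is known and that $\det\partial(P_1,P_2)/\partial s>0$ on $\mathcal C$ in every market, as at a regular equilibrium that is stable under best responses. Then $T=12$ identifies $(\kappa,\gamma)$.*

*(B) Suppose that the true shocks are logistic and $\kappa_1\kappa_2\gamma_1\gamma_2\ne0$. Suppose also that, for every $L$, there is positive probability that $\alpha_i(1)-\alpha_i(0)<-L$ for both firms. Then $T=24$ identifies $(\kappa,\gamma,\delta)$.*

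*Proof.* (A) For a fixed nondegenerate triangle, Green's theorem shows that $\Xi_\tau$ has the same strict sign in all markets. Twelve periods identify $\mathbb E[w^4\Phi_\tau(\delta,\gamma')]=(\gamma-\gamma')\,\mathbb E[w^4\Xi_\tau]$. This must vanish at any $\gamma'$ in the identified set.

(B) Firm $i$'s value is within $|\gamma_i|/(1-\delta_i)$ of its value in the problem with $\gamma_i=0$. The latter does not depend on the rival's state, and it changes by at most $|\kappa_i|$ with $x_i$. Hence $b_i$ and $a_i-\alpha_i(1)+\alpha_i(0)$ are bounded across markets.

Let $a_1,a_2\to-\infty$. By the mean value theorem, uniformly on $\mathcal S$,

$$
H_1(v_1(s))-H_1(s_1+a_1)=b_1\exp(a_1+a_2+s_1+s_2)\,(1+o(1)).
$$

The term $H_1(s_1+a_1)$ contributes nothing to $D_0S_1$ or $D_1S_1$. Also $q\to0$. For fixed $\delta'\ne\delta_1$, (16) gives

$$
\Gamma_1(\delta')-\gamma_1=-(\delta'-\delta_1)\,b_1\exp(a_1+a_2)\,(K+o(1)),
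$$

where $K=(\exp\kappa_1-1)(\exp\kappa_2-1)\int\exp(e_1+e_2)\,dG\neq0$.

Moreover $b_1\neq0$, since $b_1=0$ would imply $\gamma_1=\Gamma_1(\delta_1)=0$. So $\Gamma_1(\delta')-\gamma_1$ is nonzero, yet arbitrarily small, on events of positive probability. It cannot be almost surely constant. The same holds for firm 2, and Theorem 1 applies. ∎

**A remark on market-specific demand processes.** Theorem 1 also holds when the positive matrix $\Pi$ is part of the market's type, with a larger $T^*$ that depends only on $(N,J,|\mathcal Z|)$ and a different positive weight. The fixed effects can then be correlated with the whole path of $z_t$.

To see this, use joint probabilities of choices and states. Move to $z^\circ$ in the first period, which contributes a positive factor. Proposition 1 is unaffected. Blocks that start and end at $z^\circ$, with actions summed out, have probabilities

$$
\pi^\circ=\Pi(z^\circ,z^\circ),\qquad \lambda_z=\Pi(z^\circ,z)\Pi(z,z^\circ),\qquad \mu_{zz'}=\Pi(z^\circ,z)\Pi(z,z')\Pi(z',z^\circ).
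$$

The block of Proposition 2, followed by a return to $z^\circ$, has probability $(\pi^\circ)^{J+1}\lambda_zwP(y|z,s)$.

The vector $\nu_z=\pi^\circ/\Pi(z,z^\circ)$ solves $\nu_{z^\circ}=1$ and $\sum_{z'}\mu_{zz'}\nu_{z'}=\lambda_z\nu_z$ for $z\ne z^\circ$. This system is nonsingular, because its matrix is a diagonal rescaling of a proper principal submatrix of $I-\Pi$. By Cramer's rule, $\Pi(z,z')=\mu_{zz'}\nu_{z'}/(\lambda_z\nu_z)$ is a ratio of polynomials in block probabilities, and the denominator never vanishes. Multiplying the integrand of (14) by a fixed even power of all denominators gives an identified moment with a positive weight. The rest of the proof is unchanged.

### 3.4 Logit games with and without continuous shifters

I now drop Assumptions 2 and 3 and suppose that the shocks are known to be logit. Then $P_i(k)=\Lambda_k(v_i)$ and $H_i=-\log\Lambda_0$, where $\Lambda_k(v)=\exp v_k/\sum_{l=0}^J\exp v_l$ and $v_0=0$.

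For each $z$, system (3) has the form $s+a(z)=v-g_z(\Lambda(v))$, with $g_z$ a polynomial. The Jacobian determinant of the right side is a polynomial in $b$ and $p=\Lambda(v)$. Consider the open set of $b$ for which it is positive for all $z$ and all $p$ in the closed product of simplices. Let $\mathcal B$ be the connected component containing $0$. In the entry duopoly, $\mathcal B=\{b_1b_2<16\}$.

For $b\in\mathcal B$, the map $v\mapsto v-g_z(\Lambda(v))$ is a proper local diffeomorphism of $\mathbb R^{NJ}$, hence a diffeomorphism. So (3) has a unique solution, which is analytic in $(s,a,b)$.

**ASSUMPTION 4.** *Shocks are logit, $\delta$ is known, and $b$ lies almost surely in a compact subset of $\mathcal B$.* ∎

Write $\xi=(a,b)\in\Omega=\mathbb R^{NJ|\mathcal Z|}\times\mathcal B$. Stacking (6) over firms defines an analytic map $\Gamma$ on $\Omega$. By Lemma 1(C), $\Omega_\gamma=\Gamma^{-1}(\gamma)$ is the set of equilibria in $\Omega$ that arise, as the fixed effects vary, when the competition effects are $\gamma$.

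I say that the fixed effects are *continuously distributed* if, given each initial condition, the support of $\xi$ contains a nonempty relatively open subset of $\Omega_\gamma$.

**THEOREM 2.** *Let Assumptions 1 and 4 hold.*

*(A) Suppose that the support of each $G(\cdot|z)$ contains a nonempty open set, however small. Then $T\ge N(R+1)|\mathcal Z|$ periods identify $\kappa$, $\gamma$, and the distribution of $\xi$ given the initial condition.*

*(B) Suppose that $\mathcal E$ is finite, and fix any $\kappa,\delta,\Pi,G$. For every $\gamma$ outside a Lebesgue null set, the following holds. If the fixed effects are continuously distributed, then for every finite $T$ the identified set contains $(\kappa,\gamma',\delta)$ for all $\gamma'$ in a neighborhood of $\gamma$.*

The failure in (B) comes from the finite panel. In the entry duopoly with $\kappa_2\ne0$, one market's infinite history reveals $b_1$: it is the change in firm 1's log odds divided by the change in $P_2$ when $x_2$ switches. Equation (16) then gives $\gamma_1$.

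*Proof of (A).* The map $v\mapsto v-g_z(\Lambda(v))$ is holomorphic, with uniformly bounded derivatives, on a complex strip around $\mathbb R^{NJ}$. Its inverse Jacobian is uniformly bounded at real points, by compactness. By the inverse function theorem, the CCPs extend holomorphically to a ball around each real $s$, with a radius and a bound common to all markets. Hence (7) is real analytic in the shifters. It is therefore identified on all of $\mathbb R^{NJT}$.

Sending $e_1$ to infinity in a suitable direction forces $y_1=x$. By bounded convergence, this identifies $f(e+\kappa(x))$ for all $e$ and $x$, where $f(s)=\mathbb E[P(\cdot|z^\circ,s)]$. The case $x=0$ gives $f$. Two candidates for $\kappa(x)$ must then differ by a period $h$ of $f$. Along the line $s=th$, the function $\sum_kh_{ik}\mathbb E[P_i(k|z^\circ,s)]$ tends to $\max\{0,h_{i1},\dots,h_{iJ}\}$ as $t\to\infty$, and to the corresponding minimum as $t\to-\infty$. Periodicity makes these limits equal, so $h=0$. Thus $\kappa$ is identified.

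Assign one period to each triple $(i,r,z)$ with $r\in\mathcal R\cup\{0\}$. In that period, choose $e_t$ as a function of $y_{t-1}$ to obtain a prescribed net shifter, and send the rivals' components to infinity so that they play $r$. The probability that every assigned firm is inactive in its period converges to

$$
\mathbb E\Big[\prod_{(i,r,z)}\Lambda_0\big(s^{irz}+a_i(\cdot,z)+b_i(\cdot,r,z)\big)\ \Big|\ y_0,z_0\Big].
$$

As a function of the vectors $-s^{irz}$, this is the joint distribution function of the vectors $a_i(\cdot,z)+b_i(\cdot,r,z)$ plus independent multivariate logistic noise. The characteristic function of the noise is a product of Gamma functions and has no zeros. Deconvolution gives the distribution of $\xi$, and $\gamma=\Gamma(\xi)$. ∎

Part (B) uses the following result.

**AX'S THEOREM** (Ax, 1971, Theorem 3). *Let $f_1,\dots,f_p$ be analytic functions on an open ball, and suppose that no nontrivial integer combination of them is constant. Then the field $\mathbb C(f_1,\dots,f_p,\exp f_1,\dots,\exp f_p)$ has transcendence degree over $\mathbb C$ at least $p$ plus the generic rank of the Jacobian of $(f_1,\dots,f_p)$.*

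*Proof of (B).* The set $\mathcal S$ is now finite. For a nonzero integer array $n$, define on $\Omega$

$$
L_n(\xi)=\sum_{i,z,s}\sum_{k=0}^Jn_{ikzs}\log P_i(k|z,s).
$$

**Step 1. The form $dL_n\wedge d\Gamma$ is not identically zero.** Here $d\Gamma$ is the wedge product of the differentials of all components of $\Gamma$.

At $b=0$, $S_i$ depends only on $(x_i,z)$, so $D_0S_i=D_1S_i=0$ and $\Gamma(a,0)=0$. Let all coordinates of $a$ tend to $-\infty$. Then $P_{-i}(r)\to0$ for $r\in\mathcal R$. By (3), the first and second derivatives of $v$ with respect to $b$, at $b=0$, tend to zero. So do those of $L_n$. Also $Q_i\to0$ and $\partial_bS_i\to0$, so (6) gives $\partial_b\Gamma(a,0)\to I$. Choose an orthant $O$ of very negative $a$ on which $\partial_b\Gamma(a,0)$ is invertible.

Suppose that the form vanishes identically. Near each point of $O\times\{0\}$, the pair $(a,\Gamma)$ is a coordinate system, and $L_n=\varphi(\Gamma)$ for some analytic $\varphi$. The germ of $\varphi$ at $0$ is the same at all these points, because $O$ is connected. The chain rule and the limits above give $\nabla\varphi(0)=0$, and then $\nabla^2\varphi(0)=0$. Consequently,

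$$
\partial_bL_n(a,0)=0\quad\text{and}\quad\partial_b^2L_n(a,0)=0\qquad\text{for all }a\in O.\tag{17}
$$

I use the following fact. For fixed $k\ge1$ and finitely many distinct $\sigma\in\mathbb R^J$, the functions $1$, $\Lambda_k(\cdot+\sigma)$ and $\Lambda_k(\cdot+\sigma)^2$ are linearly independent on any open set. Indeed, in the variables $\exp a_l$ the nonconstant ones are rational, with poles of orders one and two on a hyperplane that differs for each $\sigma$. Products of such functions across firms are then also independent.

Fix $i$, $z$ and $k\ge1$. Abbreviate $\ell_i=\Lambda_k(a_i(\cdot,z)+s_i)$, and $\ell_h=\Lambda_1(a_h(\cdot,z)+s_h)$ for $h\ne i$. Let $\bar n_{izs}=\sum_{l=0}^Jn_{ilzs}$. The derivative in (17) with respect to $b_i(k,(1,\dots,1),z)$ is

$$
\sum_s(n_{ikzs}-\bar n_{izs}\ell_i)\prod_{h\ne i}\ell_h=0.
$$

Independence gives $\bar n_{izs}=0$. This holds for all $i,z,s$, so $L_n=\sum_{i,z,s}\sum_{k\ge1}n_{ikzs}v_{ik}(z,s)$.

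Now fix $j\ne i$. Set $b_i(k,(1,\dots,1),z)=\beta$ and $b_j(1,r,z)=\beta'1\{r_i=k\}$, with all other entries of $b$ zero. The cross derivative in $(\beta,\beta')$ at zero is

$$
\sum_s\big[n_{ikzs}\,\ell_i\ell_j(1-\ell_j)+n_{j1zs}\,\ell_i(1-\ell_i)\ell_j\big]\prod_{h\ne i,j}\ell_h=0.
$$

For each $s$, the coefficient of $\ell_i\ell_j^2\prod_{h\ne i,j}\ell_h$ is $-n_{ikzs}$, which must vanish. Together with $\bar n=0$, this gives $n=0$, a contradiction.

**Step 2. For almost every $\gamma$, no $L_n$ is constant on an open subset of $\Omega_\gamma$.** The set $\Omega$ is connected, so the zero set of each analytic form in Step 1 is null. Their countable union is also null. By Sard's theorem and the coarea formula, almost every $\gamma$ is a regular value of $\Gamma$ whose fiber meets this union in a relatively null set.

Fix such a $\gamma$. Then $\Omega_\gamma$ is an analytic manifold of dimension $n_a=NJ|\mathcal Z|$. If some $L_n$ were constant on a nonempty open subset of it, the form would vanish throughout that subset, which is impossible.

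**Step 3. The CCPs are algebraically independent on every open subset of $\Omega_\gamma$.** Let $n_s=|\mathcal Z||\mathcal S|$. On a coordinate ball of $\Omega_\gamma$, let $f$ collect the $N(J+1)n_s$ logarithms of the CCPs. Let $f^0$ collect the $Nn_s$ logarithms for action $0$, and let $\mathbb K$ be the field generated over $\mathbb C$ by the CCPs.

Since $H_i(v_i)=-\log P_i(0)$, the equation $\Gamma=\gamma$ expresses $b$ as an affine function of $f^0$ with coefficients in $\mathbb K$. Also, $\log P_i(k)-\log P_i(0)=v_{ik}$, which is given by (3). These relations have two consequences.

First, $(a,b)$ is an analytic function of $f$, so the Jacobian of $f$ on $\Omega_\gamma$ has rank $n_a$. Second, $\mathbb K(f)\subseteq\mathbb K(f^0,a)$. By Step 2 and Ax's theorem,

$$
N(J+1)n_s+n_a\ \le\ \operatorname{trdeg}\mathbb K(f)\ \le\ \operatorname{trdeg}\mathbb K+Nn_s+n_a.
$$

Thus $\operatorname{trdeg}\mathbb K\ge NJn_s$. The field $\mathbb K$ is generated by the $NJn_s$ probabilities $P_i(k|z,s)$ with $k\geq1$, so these are algebraically independent.

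**Step 4. Observational equivalence.** Fix $T$ and an initial condition. Let $m(\xi)$ list the nonconstant monomials of degree at most $NT$ in these probabilities. Every history probability (7) is an affine function of the conditional mean $\bar m$ of $m(\xi)$, with coefficients that do not involve $\gamma$.

The point $\bar m$ is interior to the convex hull of $m(\Omega_\gamma)$. Otherwise, some nonconstant affine function of $m$ would be nonnegative on $\Omega_\gamma$ and have mean zero. It would vanish on the support of $\xi$, contradicting Step 3. So $\bar m$ is interior to the convex hull of finitely many points $m(\xi_l)$ with $\xi_l\in\Omega_\gamma$.

The map $\Gamma$ is a submersion at each $\xi_l$. For $\gamma'$ near $\gamma$, there are therefore points $\xi'_l\in\Omega_{\gamma'}$ near $\xi_l$, and $\bar m$ remains in the convex hull of the $m(\xi'_l)$. The convex weights define a distribution of types under $\gamma'$ that satisfies Assumption 4 and gives the same history probabilities. There are finitely many initial conditions, so one neighborhood works for all of them. ∎

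Step 3 has a direct implication for FE methods. If a function of the history has mean zero at every point of $\Omega_\gamma$, then its mean is the zero polynomial in the CCPs. It therefore has mean zero under every $\gamma'$ as well. For almost every $\gamma$, finite-state games have no informative moment equality that is free of the fixed effects.

## 4 Estimation

### 4.1 Estimation of structural parameters

Theorem 2(A) extrapolates beyond the support of the data. Theorem 1 does not, and it leads to a plug-in estimator that never solves the game.

Suppose that we observe $M$ independent and identically distributed markets for $T^*$ periods, and that $\delta$ is known. Suppose also that we know a closed ball in $\mathcal C$, and let $s^\circ$ be its center.

1. For each initial condition and each path of $z_t$, estimate (7) by least squares on $K_M$ polynomial terms in the shifters.
2. Set $\hat\kappa(x)=s^\circ-\arg\min_{e'\in\bar{\mathcal E}}\hat\Psi_x(s^\circ,e')$.
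3. Average the numerator and the denominator of (15) over lists $\tau$ with vertices uniform in the ball. Evaluate both with the fitted history probabilities, $\hat\kappa$, and the empirical counterparts of $\Pi$ and $G$. Their ratio is $\hat\gamma_j$.

**PROPOSITION 3.** *Let Assumptions 1 to 3 hold. Suppose that $\mathcal E$ is a box and that the densities of $G$ are bounded above and away from zero. Suppose that the Jacobian of the $NJ$ free CCPs in $s$ is nonsingular, and that their derivatives of each order are bounded uniformly over $\mathcal S$ and markets. For every $\eta>0$, there is a choice of $K_M$ such that*

$$
\|\hat\kappa-\kappa\|+\|\hat\gamma-\gamma\|=O_p(M^{-1/2+\eta}).
$$

*Proof.* The regression functions (7) have bounded derivatives of all orders on a box. By Newey (1997, Theorem 1), applied to power series, the uniform error in derivatives up to a fixed order $q$ is

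$$
O_p\big(K_M^{1+2q}\,[(K_M/M)^{1/2}+K_M^{-\rho}]\big),
$$

provided that $K_M^3/M\to0$. Here $\rho$ is the order of polynomial approximation, which can be taken arbitrarily large. If $K_M$ is a sufficiently small power of $M$, the error is $O_p(M^{-1/2+\eta})$ for $q=2d^*+2$.

Equation (3) extends by continuity to the closure of $\mathcal S$, so $\Psi_x(s^\circ,\cdot)$ has a unique zero on $\bar{\mathcal E}$, and this zero is interior. Its Hessian there is positive definite, because a null direction would leave all CCPs unchanged to first order. Hence $\hat\kappa$ is consistent, and its first-order condition gives the stated rate.

Write each $dP_{-i}$ as a derivative along its segment. By the construction in Proposition 2, the two averaged moments are finite sums of integrals of derivatives of (7) of order at most $2d^*$. They are Lipschitz in these derivatives and in $\kappa$. Replacing $\Pi$ and $G$ by their empirical counterparts adds $O_p(M^{-1/2})$, as the resulting averages are V-statistics with bounded kernels. The averaged denominator is positive, by Lemma 2 and continuity in $\tau$. The rate for $\hat\gamma$ follows. ∎

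### 4.2 Average competition effects and counterfactual experiments

Propositions 1 and 2 and identity (13) do not require $\gamma$ to be common. If it varies across markets, the ratio in Section 4.1 identifies an average of the market-specific competition effects with strictly positive weights. For known $\delta$, equations (14) have a solution exactly when these effects are homogeneous, so homogeneity is testable.

Under Theorem 2(A), the distribution of $\xi$ and Lemma 1(C) give the distribution of the fixed effects $\alpha_i(k,z)-\alpha_i(0,z)$. Counterfactual games can then be solved type by type and averaged. As in models without heterogeneity, this requires an equilibrium selection rule, and the answer can depend on the normalization of profits.

## 5 Conclusions

In the games studied here, continuous transitory variation in profits determines whether competition effects can be separated from unrestricted market heterogeneity. With such variation, a fixed number of periods gives the identified set of an infinite panel, even when shock distributions and equilibria differ across markets. With finitely many states, point identification generically fails at every panel length, even under logit shocks.

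Three questions remain open. First, I do not claim that $T^*$ is minimal. It grows exponentially with the number of firms, and symmetry or permanent exit may reduce it. Second, Theorem 1 excludes jumps between equilibria within a market, and it requires the distribution of the shifters given $z_t$ to be common across markets. Third, Theorem 2(B) does not say how wide the identified set is, and it may be narrow in panels of moderate length.

## References

Aguirregabiria, V. (2022): "Dynamic demand for differentiated products with fixed-effects unobserved heterogeneity," arXiv preprint.

Aguirregabiria, V., J. Gu, and Y. Luo (2021): "Sufficient statistics for unobserved heterogeneity in structural dynamic logit models," *Journal of Econometrics*.

Aguirregabiria, V., J. Gu, and P. Mira: "Identification of structural parameters in dynamic discrete choice games with fixed effects unobserved heterogeneity," working paper.

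Aguirregabiria, V., and P. Mira (2007): "Sequential estimation of dynamic discrete games," *Econometrica*.

Arcidiacono, P., and R. Miller (2011): "Conditional choice probability estimation of dynamic discrete choice models with unobserved heterogeneity," *Econometrica*.

Ax, J. (1971): "On Schanuel's conjectures," *Annals of Mathematics*.

Bajari, P., C. L. Benkard, and J. Levin (2007): "Estimating dynamic models of imperfect competition," *Econometrica*.

Berry, S., and G. Compiani (2023): "An instrumental variable approach to dynamic models," *Review of Economic Studies*.

Bonhomme, S. (2012): "Functional differencing," *Econometrica*.

Browning, M., and J. Carro (2014): "Dynamic binary outcome models with maximal heterogeneity," *Journal of Econometrics*.

Bunting, J. (2022): "Continuous permanent unobserved heterogeneity in dynamic discrete choice models," arXiv:2202.03960.

Chamberlain, G. (1985): "Heterogeneity, omitted variable bias, and duration dependence," in *Longitudinal Analysis of Labor Market Data*.

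Chamberlain, G. (2010): "Binary response models for panel data: Identification and information," *Econometrica*.

Ericson, R., and A. Pakes (1995): "Markov-perfect industry dynamics: A framework for empirical work," *Review of Economic Studies*.

Honoré, B., and Á. de Paula (2021): "Identification in simple binary outcome panel data models," *Econometrics Journal*.

Honoré, B., and E. Kyriazidou (2000): "Panel data discrete choice models with lagged dependent variables," *Econometrica*.

Hotz, V. J., and R. Miller (1993): "Conditional choice probabilities and the estimation of dynamic models," *Review of Economic Studies*.

Hu, Y., and M. Shum (2012): "Nonparametric identification of dynamic models with unobserved state variables," *Journal of Econometrics*.

Kasahara, H., and K. Shimotsu (2009): "Nonparametric identification of finite mixture models of dynamic discrete choices," *Econometrica*.

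Komarova, T., F. Sanches, D. Silva Junior, and S. Srisuma (2018): "Joint analysis of the discount factor and payoff parameters in dynamic discrete choice models," *Quantitative Economics*.

Lewbel, A., and X. Tang (2015): "Identification and estimation of games with incomplete information using excluded regressors," *Journal of Econometrics*.

Liu, H., and Z. Lin (2026): "What variation identifies payoffs in a dynamic game?" arXiv:2609.14069.

Luo, Y., P. Xiao, and R. Xiao (2022): "Identification of dynamic games with unobserved heterogeneity and multiple equilibria," *Journal of Econometrics*.

Maskin, E., and J. Tirole (2001): "Markov perfect equilibrium: I. Observable actions," *Journal of Economic Theory*.

Newey, W. (1997): "Convergence rates and asymptotic normality for series estimators," *Journal of Econometrics*.

Pakes, A., M. Ostrovsky, and S. Berry (2007): "Simple estimators for the parameters of discrete dynamic games (with entry/exit examples)," *RAND Journal of Economics*.

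Pesendorfer, M., and P. Schmidt-Dengler (2008): "Asymptotic least squares estimators for dynamic games," *Review of Economic Studies*.

Shi, X., M. Shum, and W. Song (2018): "Estimating semi-parametric panel multinomial choice models using cyclic monotonicity," *Econometrica*.
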